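\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Para}{\mathbf{P}}
\newcommand{\Levi}{\mathbf{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

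\begin{document}

\title{On the equivariance of Deligne--Lusztig derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derived equivalences in the geometric form of Brou\'e's conjecture do not extend along field automorphisms of order $\ell$. For principal blocks and $\ell$ larger than the number of roots, Harish-Chandra induction is the only exception. The obstruction is a congruence between eigenvalues of the Frobenius endomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a simple algebraic group $\G$ in characteristic $p$ with root system $\Phi$, and a Frobenius endomorphism $F_0$ of $\G$ relative to a field with $q_0$ elements. Fix a prime $\ell\neq p$ which does not divide $|\Aut(\Phi)|$, and let $\cO$ be the ring of integers of a large enough finite extension of $\mathbb{Q}_\ell$. Put $F=F_0^\ell$, $q=q_0^\ell$ and $G=\G^F$, and assume that $\ell$ divides $|G|$. Then $F_0$ induces a field automorphism $\varphi$ of $G$ of order $\ell$, and we set $\widehat G=G\rtimes\langle\varphi\rangle$. Let $D$ be a $\varphi$-stable Sylow $\ell$-subgroup of $G$. It is abelian, say of exponent $\ell^n$, and $\Levi=\mathrm{C}_\G(D)$ is a Levi subgroup. We write $b$ and $e$ for the principal block idempotents of $G$ and of $L=\Levi^F$.

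Let $\Y$ be a Deligne--Lusztig variety attached to $\Levi$ and let $H\in\{G,\widehat G\}$. We say that $\Y$ \emph{realises an equivalence for $H$} if some complex of $\cO Hb$-$\cO \mathrm{N}_H(D)e$-bimodules induces a derived equivalence and is isomorphic to
$$b\,R\Gamma_c(H\times_G\Y,\cO)\,e$$
in the derived category of $\cO H$-$\cO L$-bimodules.

The geometric form of Brou\'e's conjecture \cite{Broue,BMa,BMi} predicts that a suitable $\Y$ realises an equivalence for $G$. This was proved by Puig \cite{Puig} when $\ell\mid q-1$, by Rouquier \cite{Curves} for curves, and by Bonnaf\'e--Rouquier \cite{BRCox}, Dudas \cite{Dudas} and Dudas--Rouquier \cite{DR} for Coxeter varieties. A second refinement of Brou\'e's conjecture asks for an equivalence which is compatible with automorphisms, see \cite{Marcus,ICM}. Automorphisms of order $\ell$ matter here because $D$ is the hyperfocal subgroup of the principal block of $\widehat G$. A conjecture of Rouquier \cite[Appendix A]{Block} therefore predicts that this block is derived equivalent to the principal block of $\mathrm{N}_{\widehat G}(D)$. For $G=\mathrm{SL}_2(q)$ these blocks were studied in \cite{HKK}.

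It is natural to ask whether the two refinements can be met at once, that is, whether the equivalence given by $\Y$ extends to $\widehat G$. The closest earlier results known to us are affirmative, but concern automorphisms of order prime to $\ell$: see \cite{Marcus}, and \cite{Jordan} for the Deligne--Lusztig bimodules of Jordan decomposition. We show that for automorphisms of order $\ell$ the answer is negative. Fix a positive multiple $\delta$ of $(\ell-1)|\Aut(\Phi)|$ with $\delta\equiv 1 \bmod \ell$.

\begin{proposition}\label{cong}
If $\Y$ realises an equivalence for $\widehat G$, then all eigenvalues of $F^\delta$ on $b\,H^\ast_c(\Y/L,\Ql)$ are congruent to each other modulo $\ell^{n+1}\Zl$.
\end{proposition}

The proof is Clifford theoretic. An equivalence for $\widehat G$ provides an $\ell$th root of $F^\delta$ in the group algebra of the local subgroup. This root normalises $D$, which restricts its eigenvalues. Since $q^\delta$ is congruent to $1$ modulo $\ell^n$ but not modulo $\ell^{n+1}$, the resulting condition is rarely satisfied.

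\begin{theorem}\label{main}
Keep the assumptions above.
\begin{enumerate}
\item[(a)] Let $\Y$ be the variety attached to a parabolic subgroup $\Para$ with Levi complement $\Levi$, and suppose that $\ell>2\dim\Y$, which holds if $\ell>|\Phi|$. If $\Y$ realises an equivalence for $\widehat G$, then $\Para$ is $F$-stable.
\item[(b)] If $\Para$ is $F$-stable and its variety realises an equivalence for $G$, then it realises one for $\widehat G$.
\item[(c)] Suppose that $\Levi$ is a torus and let $\Y$ be the variety attached to any sequence of Borel subgroups containing $\Levi$. If $\Y$ realises an equivalence for $\widehat G$, then $\ell$ divides $\dim\Y$.
\end{enumerate}
\end{theorem}

This settles the question for principal blocks when $\ell>|\Phi|$. For the varieties of Brou\'e--Michel, among them the Coxeter varieties, it does so for every $\ell$ as above, see Corollary \ref{roots}. We do not decide the case where $\Levi$ is not a torus and $\ell\leq 2\dim \Y$. The theorem contradicts neither Brou\'e's conjecture nor Rouquier's. It shows that the varieties proposed for the first cannot serve for the second.

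\section*{Notation}

Let $d$ be the order of $q$ modulo $\ell$, which is also the order of $q_0$. As $\ell\nmid|\Aut(\Phi)|$, the prime $\ell$ is odd and does not divide the order of the Weyl group. We use the following standard consequences, see \cite{Sylow}, \cite[Section 5]{BMM} and \cite[Chapters 13 and 22]{CE}.
\begin{itemize}
\item The group $D$ is homocyclic of exponent $\ell^n=(q^d-1)_\ell$, and $\Levi$ is the centraliser of a Sylow $d$-torus of $(\G,F)$.
\item All constituents of $R_\Levi^\G(1)$ lie in the principal block of $G$.
\end{itemize}
Since $\ell$ is odd, $d\mid\delta$ and $\ell\nmid\delta$, we have
\begin{equation}\label{val}
(q^\delta-1)_\ell=\ell^n \quad\text{and}\quad (q_0^\delta-1)_\ell=\ell^{n-1}.
\end{equation}
We will also use that a root of unity which is congruent to $1$ modulo $\ell\Zl$ equals $1$.

Put $N=\mathrm{N}_G(D)$ and $\widehat N=\mathrm{N}_{\widehat G}(D)=N\rtimes\langle\varphi\rangle$. The quotient $E=N/L$ is an $\ell'$-group acting faithfully on $D$. We have $L=D\times L_0$ with $L_0=\mathrm{O}_{\ell'}(L)$, and $e=|L_0|^{-1}\sum_{x\in L_0}x$. The principal blocks of $N$ and $\widehat N$ are
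$$A=\cO Ne=\cO[N/L_0] \quad\text{and}\quad \widehat A=\cO\widehat Ne=\cO[\widehat N/L_0].$$
We regard $D$ as a subgroup of $N/L_0$. As $\widehat G/G$ is an $\ell$-group, $b$ is also the principal block idempotent of $\widehat G$.

Let $\Para_1,\dots,\Para_r$ be parabolic subgroups with Levi complement $\Levi$ and unipotent radicals $\U_1,\dots,\U_r$. Following \cite[Section 5]{BDR}, we attach to them the variety
$$\Y=\{(g_1\U_1,\dots,g_r\U_r)\mid g_i^{-1}g_{i+1}\in\U_i\U_{i+1}\text{ for }i<r,\ g_r^{-1}F(g_1)\in\U_rF(\U_1)\}.$$
It carries commuting actions of $G$ on the left and of $L$ on the right. It is smooth of pure dimension $\sum_i\dim\U_i/(\U_i\cap\U_{i+1})$, where $\U_{r+1}=F(\U_1)$. The quotient $\X=\Y/L$ has the same description with $\Para_i$ in place of $\U_i$. For $r=1$ these are the usual Deligne--Lusztig varieties, and $2\dim\Y\leq|\Phi|$. We put $\widehat\Y=\widehat G\times_G\Y$, a disjoint union of $\ell$ copies of $\Y$.

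The group $\Levi$ is $F_0$-stable because $D$ is $\varphi$-stable. Choose an $F_0$-stable maximal torus $\T$ of $\Levi$. On the characters of $\T$ the map $F_0$ acts as $q_0$ times an automorphism of $\Phi$. Hence $F_1=F_0^\delta$ acts on $\T$ by $t\mapsto t^{q_0^\delta}$, acts trivially on the Weyl group and stabilises every root subgroup. In particular it stabilises each $\U_i$, so it defines a finite bijective endomorphism of $\Y$. As $\delta\equiv 1\bmod\ell$, we have
$$F_1(gyl)=\varphi(g)F_1(y)\varphi(l)\qquad (g\in G,\ y\in\Y,\ l\in L).$$
Moreover, $F_1^\ell=F^\delta$.

Finally, let $\Delta=\{(g,x^{-1})\in\widehat G\times\widehat N^{\opp}\mid gG=xG\}$. The following lemma relates our definition to the usual notion of equivariance. It is a form of \cite[Theorem 3.4]{Marcus}.

\begin{lemma}\label{marcus}
Let $C$ be a complex by which $\Y$ realises an equivalence for $G$. If $C$ is isomorphic in the derived category to the restriction of a complex $C'$ of $\cO\Delta$-modules, then $\Y$ realises an equivalence for $\widehat G$.
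\end{lemma}

\begin{proof}
Let $\widehat C$ be the complex induced from $C'$ to $\widehat G\times\widehat N^\opp$. Its restriction to $\widehat G\times N^\opp$ is $\Ind_G^{\widehat G}C=\bigoplus_j\varphi^j\otimes C$. So it has the required restriction to $\widehat G\times L^\opp$, and over $\cO\widehat Gb$ it is a perfect complex which generates the perfect complexes. Right multiplication by $\varphi^j$ identifies $C$ with $\varphi^j\otimes C$ over $\cO G$. Therefore
$$\Hom_{D^b(\cO\widehat G)}(\widehat C,\widehat C[i])=\bigoplus_{j=0}^{\ell-1}\Hom_{D^b(\cO G)}(C,\varphi^j\otimes C[i])$$
vanishes for $i\neq0$, and for $i=0$ the right action identifies it with $\bigoplus_jA\varphi^j=\widehat A$. Thus $\widehat C$ induces a derived equivalence.
\end{proof}

\section*{Computations in the local subgroup}

We first determine how $\varphi$ acts on $N$.

\begin{lemma}\label{action}
The automorphism $\varphi$ acts non-trivially on $D$. Every element of $E$ has a $\varphi$-fixed representative in $N$. In particular, $\widehat N/L=E\times\langle\varphi\rangle$.
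\end{lemma}

\begin{proof}
We have $D\leq\mathrm{Z}(\Levi)\leq\T$, so $\varphi$ raises the elements of $D$ to the power $q_0^\delta$. By \eqref{val} this map is not the identity.

The group $E$ embeds into $\mathrm{N}_\G(\Levi)/\Levi$, which is a section of the Weyl group. Both $F_0^\delta$ and $F_0^\ell$ fix $E$ pointwise, and hence so does $F_0$. By Lang's theorem each element of $E$ is represented by an $F_0$-fixed element of $\mathrm{N}_\G(\Levi)$. Such an element lies in $G$ and normalises the unique Sylow $\ell$-subgroup $D$ of $L$.
\end{proof}

Let $\pi:\widehat A\to\cO[E\times\langle\varphi\rangle]$ be the natural surjection. We write $A^D$ and $\widehat A^D$ for the centralisers of $D$.

\begin{lemma}\label{centraliser}
We have $\pi(A^D)\subseteq\cO+\ell^n\cO E$ and
$$\pi(\widehat A^D)\subseteq\cO+\ell\,\cO\langle\varphi\rangle+\ell^n\cO[E\times\langle\varphi\rangle].$$
\end{lemma}

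\begin{proof}
The algebra $\widehat A^D$ is spanned by the sums over the $D$-conjugacy classes of $\widehat N/L_0$. If $x$ has image $w\varphi^i$ in $E\times\langle\varphi\rangle$, then $\pi$ maps the class sum of $x$ to $|D:\mathrm{C}_D(w\varphi^i)|\,w\varphi^i$.

If $w=1$ and $\varphi^i\neq1$, this index is divisible by $\ell$ by Lemma \ref{action}. Suppose that $w\neq1$. Then $w$ is a power of $w\varphi^i$, so $\mathrm{C}_D(w\varphi^i)\leq\mathrm{C}_D(w)$. By coprime action $D=\mathrm{C}_D(w)\times[D,w]$, and $[D,w]\neq 1$. A non-trivial direct factor of the homocyclic group $D$ has order divisible by $\ell^n$. Both inclusions follow.
\end{proof}

\begin{lemma}\label{spectrum}
Let $u$ be a unit of $\widehat A$ with $uxu^{-1}=\varphi(x)$ for all $x\in D$. Let $V$ be a finite-dimensional right $\Ql[E\times\langle\varphi\rangle]$-module. Suppose that the set of eigenvalues of $\pi(u)$ on $V$ is stable under multiplication by $\ell$th roots of unity. Then all eigenvalues of $\pi(u)^\ell$ on $V$ are congruent modulo $\ell^{n+1}\Zl$.
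\end{lemma}

\begin{proof}
The element $u\varphi^{-1}$ centralises $D$. By Lemma \ref{centraliser} we can write
$$\pi(u)=(a+\ell\,s(\varphi)+\ell^ny)\,\varphi$$
with $a\in\cO$, a polynomial $s$ over $\cO$ and $y\in\cO[E\times\langle\varphi\rangle]$. As $\pi(u)$ is invertible, so is $a$.

Decompose $V=\bigoplus_\zeta V_\zeta$ into the eigenspaces of the central element $\varphi$, and put $a_\zeta=a+\ell s(\zeta)$. The eigenvalues of $y$ lie in $\Zl$. Hence an eigenvalue $\lambda$ of $\pi(u)$ on $V_\zeta$ satisfies
\begin{equation}\label{zeta}
\lambda\equiv\zeta a_\zeta \bmod \ell^n,\qquad\text{and in particular}\qquad\lambda\equiv\zeta a\bmod\ell.
\end{equation}
By assumption $\zeta^{-1}\lambda$ is an eigenvalue as well, say on $V_\xi$. Applying \eqref{zeta} to it gives $a\equiv\xi a\bmod\ell$, so $\xi=1$. It follows that $\zeta^{-1}\lambda\equiv a_1\bmod\ell^n$. Taking $\ell$th powers, we obtain $\lambda^\ell\equiv a_1^\ell\bmod\ell^{n+1}$, and the right hand side does not depend on $\lambda$.
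\end{proof}

We apply this to a unit which comes from the geometry.

\begin{proof}[Proof of Proposition \ref{cong}]
Let $\widehat C$ be a complex by which $\Y$ realises an equivalence for $\widehat G$. The right action gives an isomorphism
\begin{equation}\label{end}
\widehat A^\opp\xrightarrow{\ \sim\ }\End_{D^b(\cO\widehat G)}(\widehat C).
\end{equation}
We identify the restriction of $\widehat C$ to $\widehat G\times L^\opp$ with $bR\Gamma_c(\widehat\Y,\cO)e$.

Consider the morphism
$$f:\widehat\Y\to\widehat\Y,\qquad(g,y)\mapsto(g\varphi^{-1},F_1(y)).$$
It is well defined because $F_1(hy)=\varphi(h)F_1(y)$ for $h\in G$. It commutes with the action of $\widehat G$ and satisfies $f(zl)=f(z)\varphi(l)$ for $z\in\widehat\Y$ and $l\in L$. It permutes the $\ell$ copies of $\Y$ cyclically, and $f^\ell$ acts on each copy as $F^\delta$.

In particular $f$ is a finite universal homeomorphism, so $f^\ast$ is an automorphism of $R\Gamma_c(\widehat\Y,\cO)$ in $D^b(\cO\widehat G)$. It commutes with $b$ and with the $\varphi$-stable idempotent $e$. By \eqref{end} it acts on $\widehat C$ as right multiplication by a unit $u\in\widehat A$. If $\rho(l)$ denotes the right action of $l\in L$ on $\widehat C$, then $\rho(l)\circ f^\ast=f^\ast\circ\rho(\varphi(l))$. Since \eqref{end} is injective, this gives $ux=\varphi(x)u$ for all $x\in D$.

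Let $V$ be the space of $L$-invariants in $H^\ast(\widehat C)\otimes_\cO\Ql$. It is a right module for $\widehat N/L=E\times\langle\varphi\rangle$, and
$$V=b\,H_c^\ast(\widehat\Y/L,\Ql)=\bigoplus_{j=0}^{\ell-1}\varphi^j\otimes b\,H^\ast_c(\X,\Ql).$$
The element $\pi(u)$ acts on $V$ as $f^\ast$, which permutes the summands cyclically. Conjugating by the map which is $\zeta^j$ on the $j$th summand shows that the set of its eigenvalues is stable under multiplication by any $\ell$th root of unity $\zeta$. As $\pi(u)^\ell$ acts on each summand as $F^\delta$, the claim follows from Lemma \ref{spectrum}.
\end{proof}

\section*{Weights in the cohomology}

In this section $r=1$. We write $\Para=\Para_1$ and $m=\dim\Y$, so that
$$\X=\{g\Para\in\G/\Para\mid g^{-1}F(g)\in\Para F(\Para)\}.$$
The first lemma is well known.

\begin{lemma}\label{weights}
Every eigenvalue of $F^\delta$ on $H^i_c(\X,\Ql)$ has the form $\zeta q^{\delta j/2}$ with a root of unity $\zeta$ and an integer $0\leq j\leq i$. The eigenvalue $q^{\delta m}$ occurs on $b\,H_c^{2m}(\X,\Ql)$.
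\end{lemma}

\begin{proof}
For the Deligne--Lusztig varieties $\X(w)$ in the flag variety, each eigenvalue is a root of unity times an integral power of $q^{\delta/2}$, see \cite[3.9]{Lusztig} and \cite[III.2.3]{DM}.

Choose a Borel subgroup with $\T\leq\B\leq\Para$ and let $\mathbf{Z}$ be the preimage of $\X$ in $\G/\B$. Since $\Para F(\Para)$ is a union of $\B$-$F(\B)$-double cosets, $\mathbf{Z}$ is stratified by varieties $\X(w)$, each of which is $F^\delta$-stable. The morphism $\mathbf{Z}\to\X$ is smooth, projective and surjective, so $H^i_c(\X,\Ql)$ embeds into $H^i_c(\mathbf{Z},\Ql)$. Hence the eigenvalues have the stated form. The bounds on $j$ are Deligne's theorem on weights \cite[Section 3.3]{Deligne}.

Finally, the trace map $H^{2m}_c(\X,\Ql)\to\Ql(-m)$ is surjective and $G$-invariant, which proves the last assertion.
\end{proof}

\begin{lemma}\label{top}
If $b\,H_c^i(\X,\Ql)=0$ for all $i<2m$, then $\Para$ is $F$-stable.
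\end{lemma}

\begin{proof}
Let $\mathbf{Q}$ be the smallest $F$-stable parabolic subgroup containing $\Para$. Let $\mathbf{M}$ be its Levi complement containing $\Levi$, which is $F$-stable. The natural map sends $\X$ onto $(\G/\mathbf{Q})^F$, and its fibres are isomorphic to the variety attached to the parabolic subgroup $\Para\cap\mathbf{M}$ of $\mathbf{M}$. This subgroup lies in no proper $F$-stable parabolic subgroup of $\mathbf{M}$, so its variety is irreducible by \cite{BRirr}. Thus
$$\dim H^{2m}_c(\X,\Ql)=|G:\mathbf{Q}^F|=|G:\mathbf{M}^F|_{p'}.$$

All constituents of $R_\Levi^\G(1)=\sum_i(-1)^iH^i_c(\X,\Ql)$ lie in the principal block. By the hypothesis, $R_\Levi^\G(1)$ is therefore the character of $b\,H^{2m}_c(\X,\Ql)$. Its degree is $\pm|G:L|_{p'}$, so we obtain $|G:L|_{p'}\leq|G:\mathbf{M}^F|_{p'}$. This means that $|\mathbf{M}^F:L|_{p'}=1$.

By \cite{Sylow} the last number is the value at $q$ of a product of cyclotomic polynomials of total degree $\frac12(\dim\mathbf{M}-\dim\Levi)$. As $q=q_0^\ell>2$, every factor has value greater than $1$. We conclude that $\mathbf{M}=\Levi$ and hence $\Para=\mathbf{Q}$.
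\end{proof}

\section*{Harish-Chandra induction}

We now suppose that $\Para=\Levi\U$ is $F$-stable. It is also stable under $F_0^\delta$, and hence under $F_0$. Put $U=\U^F$ and $e_U=|U|^{-1}\sum_{x\in U}x$. Then $\Y=G/U$, and its complex is the bimodule $M=b\,\cO Ge_Ue$. The action of $\varphi$ on $\cO G$ stabilises $M$.

The lifting argument in the next proof is the one familiar from the theory of blocks with a normal defect group.

\begin{proposition}\label{HC}
Suppose that the right action of $L$ on $M$ extends to an action of $N$ for which $M$ induces a Morita equivalence between $\cO Gb$ and $A$. Then there is such an extension for which $M$ extends to an $\cO\Delta$-module.
\end{proposition}

\begin{proof}
We identify $A$ with $\End_{\cO G}(M)^\opp$ by means of the given extension. Conjugation by $\varphi$ defines an automorphism $\alpha$ of $A$ such that $\varphi(ma)=\varphi(m)\alpha(a)$ for $m\in M$ and $a\in A$. We have $\alpha(x)=\varphi(x)$ for $x\in D$. By Lemma \ref{action} and the Schur--Zassenhaus theorem, $N/L_0=D\rtimes E_0$ for a complement $E_0$ which is centralised by $\varphi$. Our task is to replace $E_0$ by a group of units fixed by $\alpha$.

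Put $J=A^D\cap J(A)$. By Lemma \ref{centraliser} we have $(A^D)^\times=\cO^\times(1+J)$. Let $w\in E_0$ and let $\dot w\in N$ be a $\varphi$-fixed element with the same image in $E$. Right multiplication by $\dot we_U$ is an automorphism of $\cO Ge_U$ by the theorem of Howlett and Lehrer \cite{HL}. It defines an $\alpha$-fixed unit of $A$ which acts on $D$ by conjugation in the same way as $w$. After multiplication by a scalar, this unit lies in $(1+J)w$.

Let $\Gamma$ be the group of $\alpha$-fixed elements of $(1+J)\rtimes E_0$, and let $J_0$ be the set of $\alpha$-fixed elements of $J$. We have shown that the sequence
$$1\to1+J_0\to\Gamma\to E_0\to1$$
is exact. The group $1+J_0$ is complete for the filtration by the subgroups $1+(J_0\cap J(A)^i)$. These are normal in $\Gamma$, and their successive quotients are abelian and killed by $\ell$. Since $E_0$ is an $\ell'$-group, the sequence has a splitting $w\mapsto w'$.

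The assignments $x\mapsto x$ for $x\in D$ and $w\mapsto w'$ for $w\in E_0$ define an algebra endomorphism $\iota$ of $A$. We have $A/J(\cO D)A=A/J(A)$, and $w'$ and $w$ have the same image in this quotient. By Nakayama's lemma the elements $w'$ generate $A$ as an $\cO D$-module. So $\iota$ is surjective, and hence an automorphism. By construction $\alpha\circ\iota=\iota\circ\varphi$.

Now let $N$ act on $M$ through $\iota$. This leaves the action of $L$ unchanged and again gives a Morita equivalence. For the new action we have $\varphi(gmx)=\varphi(g)\varphi(m)\varphi(x)$ for all $g\in G$, $m\in M$ and $x\in N$. As $\varphi^\ell=1$, the bimodule extends to $\Delta$.
\end{proof}

\section*{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Put $m=\dim\Y$. Suppose that $b\,H^i_c(\X,\Ql)\neq0$, and let $\zeta q^{\delta j/2}$ be an eigenvalue of $F^\delta$ on this space, written as in Lemma \ref{weights}. By that lemma and Proposition \ref{cong} it is congruent to $q^{\delta m}$ modulo $\ell^{n+1}$. Squaring gives
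$$\zeta^2\equiv q^{\delta(2m-j)}\bmod\ell^{n+1}.$$
Hence $\zeta^2\equiv1\bmod\ell$, and so $\zeta^2=1$. By \eqref{val} it follows that $\ell$ divides $2m-j$. Since $0\leq j\leq i\leq2m<\ell$, we obtain $j=i=2m$. Lemma \ref{top} now shows that $\Para$ is $F$-stable.

(b) A complex by which $\Y=G/U$ realises an equivalence for $G$ has cohomology only in degree zero, where it is the projective $\cO G$-module $M$. So it is given by a Morita bimodule, and the claim follows from Proposition \ref{HC} and Lemma \ref{marcus}.

(c) Here $\X$ is the variety $\X(w_1,\dots,w_r)$ attached to the relative positions of the successive members of $\Para_1,\dots,\Para_r,F(\Para_1)$. Its dimension $m$ is the sum of the lengths of the $w_i$. By \cite[Propositions 3.3.14 and 3.3.15]{DMR} the trivial character occurs in $H^{2m}_c(\X,\Ql)$ with $F^\delta$-eigenvalue $q^{\delta m}$, and the Steinberg character occurs in $H^m_c(\X,\Ql)$ with $F^\delta$-eigenvalue $1$. Both characters are constituents of $R_\Levi^\G(1)$, so they lie in the principal block. Proposition \ref{cong} gives $q^{\delta m}\equiv1\bmod\ell^{n+1}$, and $\ell\mid m$ by \eqref{val}.
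\end{proof}

When $\Levi$ is a torus, Brou\'e and Michel \cite{BMi} propose the varieties attached to the $d$th $F$-roots of the full twist in the braid monoid. These have dimension $|\Phi|/d$.

\begin{corollary}\label{roots}
Suppose that $\Levi$ is a torus and that $\Y$ is attached to a $d$th $F$-root of the full twist. Then $\Y$ realises no equivalence for $\widehat G$. In particular, no complex by which it realises an equivalence for $G$ extends to $\Delta$.
\end{corollary}

\begin{proof}
The number $|\Phi|$ is the product of the rank and the Coxeter number. Every prime divisor of either factor divides the order of the Weyl group. Thus $\ell\nmid\dim\Y$, and we conclude by Theorem \ref{main}(c) and Lemma \ref{marcus}.
\end{proof}

Suppose for instance that $F_0$ is split and that $d$ is the Coxeter number. Then the Coxeter variety does realise an equivalence for $G$ by \cite{DR}, and by the corollary it realises none for $\widehat G$. The smallest example is $G=\mathrm{SL}_2(8)$ with $\ell=3$, where $\widehat G\cong{}^2G_2(3)$ and $\Y$ is the Drinfeld curve.

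\begin{remark}
Varieties which satisfy the condition in Theorem \ref{main}(c) arise by restriction of scalars, a construction used in \cite{Digne} and \cite{Jordan}. Take $r=\ell$ and $\Para_i=F_0^{i-1}(\Para_1)$. Then $\ell$ divides $\dim\Y$, and
$$(y_1,\dots,y_\ell)\mapsto\bigl(F_0^{1-\ell}(y_\ell),F_0(y_1),\dots,F_0(y_{\ell-1})\bigr)$$
is an automorphism of order $\ell$ of the perfection of $\Y$ which twists the actions of $G$ and $L$ by $\varphi$. This makes them natural candidates for $\widehat G$. We make no claim here that they realise an equivalence.
\end{remark}

\end{document}
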